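\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\teta}{\widetilde{\eta}}

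\title{Moderate deviations and exact upper tails for Betti numbers\\ of random \v{C}ech complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove moderate deviation principles for Betti numbers and persistent Betti numbers of Poisson \v{C}ech complexes in the sparse and critical regimes, and we find the exact range of scales on which they hold.
For the first Betti number in the critical regime and in every dimension $d\ge3$, we determine the logarithmic asymptotics of the upper tail at all scales beyond the standard deviation.
This gives a large deviation principle with speed $\sqrt n\log n$ and an explicit rate function, which in $\R^3$ is $9\sqrt x$.
The large deviation principle holds at every intensity.
The Gaussian statements use a qualitative stabilization property, which we verify outside a countable set of intensities, and at every intensity for Betti numbers in dimensions two and three.
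\end{abstract}

\section{Introduction}

The Betti numbers of a \v{C}ech complex count the holes in a union of balls, and persistent Betti numbers count the holes that survive when the balls are enlarged.
They are the basic statistics of topological data analysis.
For $n$ random points and connectivity radius $r_n$, their typical behavior is well understood, both in the sparse regime $nr_n^d\to0$ and in the critical regime $nr_n^d\to\lambda\in(0,\infty)$.
See \cite{kahle,ysa,hst,kp} for expectations, laws of large numbers and central limit theorems.

Much less is known about rare deviations.
Recall from \cite{dz} that real random variables $Z_n$ satisfy a large deviation principle (LDP) with speed $a_n$ and rate function $I$ when
\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}a_n^{-1}\log\P(Z_n\in A)\le\limsup_{n\to\infty}a_n^{-1}\log\P(Z_n\in A)\le-\inf_{\ol A}I
\]
for all Borel sets $A$.
One speaks of a moderate deviation principle (MDP) when $Z_n$ is a centered statistic divided by a scale between its standard deviation and its mean.
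The general LDPs of \cite{sepy,sy} need bounded scores or finite exponential moments.
For persistence diagrams of cubical complexes an LDP is proved in \cite{khmt}.
Hirsch and Owada obtained LDPs for component counts in the sparse regime \cite{ho} and in the dense regime \cite{ho2}.
The first of these papers also covers persistent Betti numbers in the plane and leaves higher dimensions open.
Sakihara and Tsunoda \cite{st} recently proved MDPs and laws of the iterated logarithm (LILs) for statistics of components with a fixed number of points in the sparse regime.
They point out that persistent Betti numbers require new methods, even in the plane.

In this paper we treat Betti numbers and persistent Betti numbers in every dimension and every positive degree, in both the sparse and the critical regime.
There are two main results.
Theorem \ref{thm:mdp} says exactly when the Gaussian MDP holds.
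For persistent Betti numbers off the diagonal it holds at all moderate scales.
For the $k$th Betti number in the critical regime with $d\ge3$, it holds at scale $b_n$ if and only if
\[
b_n=o\bigl((n\log n)^{\gamma/(2\gamma-1)}\bigr),\qquad\gamma=\min\{k+1,\lceil d/2\rceil\}.
\]
Theorem \ref{thm:tail} describes the first Betti number $\beta_1$ at and beyond this threshold.
For example, in $\R^3$ and at every $\lambda>0$,
\[
\P(\beta_1\ge\E\beta_1+t)=\exp\bigl(-(9+o(1))\sqrt t\log t\bigr)\qquad\text{when }t\gg(n\log n)^{2/3}.
\]
We compute the constant in every dimension.
Its values for $d=3,4,5,6,7,8$ are $9$, $7$, $7$, $5$, $5.33\ldots$ and $13/3$.

Two difficulties have to be overcome.
First, a Betti number is not a sum of local terms, and exponential stabilization is not available once the complex percolates.
We compare it with a sum over independent boxes and estimate the difference by an exponential Efron--Stein inequality.
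This needs stabilization only in a qualitative form, with no rate.
Second, Edelsbrunner and Pach \cite{ep} showed that $N$ points can create order $N^\gamma$ holes, so exponential moments are infinite for $d\ge3$.
Their configurations, which develop Lenz's construction for repeated distances \cite{erdos}, must be placed very accurately.
The cost of this accuracy has the same order $N\log N$ as the cost of collecting the points.
To find the exact rate we therefore have to bound the volume of the set of \emph{all} configurations with many holes.
We reduce this to a question about graphs of almost unit distances.
We then answer it with a density theorem for semi-algebraic relations, a finite-dimensional optimization and a weighted form of Tur\'an's theorem.

Several earlier works are close to ours.
MDPs for geometric functionals were proved in \cite{besy,ers} under quantitative stabilization assumptions, and for Poisson $U$-statistics in \cite{sth}.
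Concentration inequalities for Betti numbers appear in \cite{ysa}, and we borrow from that paper the use of the Mayer--Vietoris sequence.
Upper tails caused by one small region are known for edge counts \cite{ch} and for power-weighted edge lengths \cite{hw}.
The competition between a Gaussian deviation and one large jump goes back to Nagaev's work on independent sums \cite{nagaev}.
We know of no earlier MDP for Betti numbers of \v{C}ech complexes in the percolating phase, and of no earlier explicit rate function for them when $d\ge3$.
We consider Poisson input only, and in degrees $k\ge2$ we locate the threshold but do not determine the constant beyond it.

Section \ref{sec:model} states the results.
The MDPs are proved in Section \ref{sec:mdp} and the tail asymptotics in Section \ref{sec:tail}.
Appendix \ref{app:tools} collects the quoted tools.
Appendix \ref{app:stab} verifies stabilization and proves an LIL.

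\section{Model and main results}\label{sec:model}

\subsection{Model}

Fix $d\ge2$, a degree $1\le k\le d-1$, a number $0<s\le1$ and a field of coefficients.
For a finite $X\subset\R^d$, the simplices of the \v{C}ech complex $\cC(X,u)$ are the subsets of $X$ that lie in a closed ball of radius $u/2$.
We write $\beta_j(X)=\dim H_j(\cC(X,1))$ and study the persistent Betti number
\[
F(X)=\operatorname{rank}\bigl(H_k(\cC(X,s))\to H_k(\cC(X,1))\bigr).
\]
Thus $F=\beta_k$ when $s=1$.
Let $\cP_n$ be a Poisson process of intensity $n$ on $[0,1]^d$, and put $F_n=F(r_n^{-1}\cP_n)$.
We always assume that
\[
\lambda_n:=nr_n^d\to\lambda\in[0,\infty),\qquad\rho_n:=n^{k+2}r_n^{d(k+1)}\to\infty .
\]

Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda$ on $\R^d$.
The following condition is strong stabilization in the sense of Penrose and Yukich \cite{py}.
\begin{description}
\item[{\rm (S)}] Either $\lambda=0$, or almost surely there is a cube $B$ centered at $0$ such that $F(X\cup\{0\})-F(X)$ has the same value for all finite $X$ with $X\cap B=\Pi_\lambda\cap B$.
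\end{description}
Krebs and Polonik \cite[Section 3]{kp} state this property at every intensity, for coefficients in $\mathbb F_2$.
We do not rely on their result, and prove the following in Appendix \ref{app:stab}.

\begin{proposition}\label{prop:stab}
Condition \textup{(S)} holds for all but countably many $\lambda$.
It holds for every $\lambda$ if $k=d-1$, and also if $d=3$ and $s=1$.
\end{proposition}

\subsection{Main result: moderate deviation principles}

Write $\ol Z=Z-\E Z$ and $\gamma=\min\{k+1,\lceil d/2\rceil\}$.

\begin{theorem}[MDP and its exact range]\label{thm:mdp}
Assume \textup{(S)}.
Then $\sigma^2=\lim_n\rho_n^{-1}\Var F_n$ exists and is finite.
Let $b_n/\sqrt{\rho_n}\to\infty$ and $b_n/\rho_n\to0$.
\begin{enumerate}
\item[\textup{(i)}] If $s<1$ or $d=2$, then $\ol{F_n}/b_n$ satisfies the LDP with speed $b_n^2/\rho_n$ and rate function $I(x)=x^2/(2\sigma^2)$.
\item[\textup{(ii)}] If $s=1$ and $d\ge3$, then the same LDP holds if and only if
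\begin{equation}\label{eq:range}
b_n^2/\rho_n=o\bigl(b_n^{1/\gamma}\log(b_n/\lambda_n)\bigr).
\end{equation}
\item[\textup{(iii)}] In all cases, $\rho_nb_n^{-2}\log\P(\ol{F_n}\le-xb_n)\to-I(x)$ for every $x>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:var}
We show in Section \ref{sec:gauss} that $\sigma^2>0$ if $\lambda>0$ or $s=1$, and that for $\lambda=0$
\[
\sigma^2=\frac1{(k+2)!}\int_{(\R^d)^{k+1}}F(\{0,y_1,\dots,y_{k+1}\})\,dy .
\]
If $\sigma^2=0$, we set $I(0)=0$ and $I(x)=\infty$ for $x\ne0$.
\end{remark}

\subsection{Main result: the upper tail of the first Betti number}

Define $\kappa_3=9$, $\kappa_5=7$ and
\begin{equation}\label{eq:kappa}
\kappa_{2m}=\frac{3m+1}{m-1}\quad(m\ge2),\qquad
\kappa_{2m+1}=\frac{\sqrt{(3m+2)(3m+2-2/m)}}{m-1}\quad(m\ge3).
\end{equation}

\begin{theorem}[Upper tail at all scales]\label{thm:tail}
Let $d\ge3$, $k=s=1$ and $\lambda>0$.
\begin{enumerate}
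\item[\textup{(i)}] If $t_n/(n\log n)^{2/3}\to\infty$, then $-\log\P(\ol{F_n}\ge t_n)\sim\kappa_d\sqrt{t_n}\log t_n$.
\item[\textup{(ii)}] If \textup{(S)} holds, in particular if $d=3$, then for every sequence with $t_n/\sqrt n\to\infty$,
\begin{equation}\label{eq:tail}
-\log\P(\ol{F_n}\ge t_n)\sim\min_{0\le u\le1}\Bigl\{\frac{(1-u)^2t_n^2}{2\sigma^2\rho_n}+\kappa_d\sqrt{ut_n}\,\log t_n\Bigr\}.
\end{equation}
\end{enumerate}
\end{theorem}

In \eqref{eq:tail}, a fraction $u$ of the excess is produced in one bounded region, and the rest is a Gaussian fluctuation of the bulk.

\subsection{Applications}

The first application does not assume (S).

\begin{corollary}[LDP for the first Betti number]\label{cor:ldp}
Let $d\ge3$, $k=s=1$ and $\lambda>0$.
Then $\ol{F_n}/n$ satisfies the LDP with speed $\sqrt n\log n$ and the good rate function equal to $\kappa_d\sqrt x$ for $x\ge0$ and to $\infty$ for $x<0$.
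\end{corollary}

The second application, together with Theorem \ref{thm:mdp}, answers the question raised in \cite{st} for Poisson input, in every dimension.

\begin{corollary}[LIL in the sparse regime]\label{cor:lil}
Let $r_n=n^{-\alpha/d}$ with $1<\alpha<(k+2)/(k+1)$, let $\cP_n=n^{-1/d}(\Pi_1\cap[0,n^{1/d}]^d)$, and suppose that $\sigma^2>0$.
Then, almost surely, the set of accumulation points of $\ol{F_n}/\sqrt{2\rho_n\log\log\rho_n}$ is $[-\sigma,\sigma]$.
\end{corollary}

\subsection{General notation}

We use $|\cdot|$ for cardinality, volume and Euclidean norm, and $y^\pm=\max\{\pm y,0\}$ for real $y$.
For $z\in\Z^d$, let $Q_z=z+[0,1)^d$, and let $\Lambda_R(z)$ be the union of the $Q_w$ with $\|w-z\|_\infty\le R$.
If $A$ is a union of cubes $Q_z$, then $A^+$ is the union of the corresponding sets $\Lambda_1(z)$.
The process $\eta=r_n^{-1}\cP_n$ has intensity $\lambda_n$ on $W_n=[0,1/r_n]^d$, and $\rho_n=|W_n|\lambda_n^{k+2}$.
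Put $N_z=|\eta\cap Q_z|$.
The constants $c,C>0$ may change at each occurrence, and estimates are meant for all large $n$.

\section{Proof of the moderate deviation principles}\label{sec:mdp}

Let $M=M_n\to\infty$ be integers.
Call $Q_z$ \emph{heavy} if $N_z>M$.
Let $\cH$ be the union of the heavy cubes, so that $|\cH|$ is their number, and put
\[
\zeta=\eta\cap\cH,\qquad\Sigma_p=\sum_zN_z^p\one\{N_z>M\}.
\]
Form $\teta$ from $\eta$ by replacing the content of each heavy cube with an independent sample conditioned to have at most $M$ points.
Whatever $\zeta$ is, the sets $\teta\cap Q_z$ are independent and have this conditioned law.
Hence $\teta$ and $\zeta$ are independent.
The proof rests on three statements, which are proved in the subsections below.

\begin{lemma}\label{lem:dec}
We have $|F(\eta)-F(\teta)-F(\eta\cap\cH^+)|\le CM^{k+1}|\cH|$.
Moreover $F(\eta\cap\cH^+)\le C\Sigma_\gamma$, and $F(\eta\cap\cH^+)\le C|\cH|$ if $s<1$.
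\end{lemma}

\begin{proposition}\label{prop:gauss}
Let $\theta_n>0$ and $\theta_nM_n^{k+1}\to0$.
\begin{enumerate}
\item[\textup{(i)}] We have $\Var F_n\le C\rho_n$ and $\log\E\exp(\pm\theta_n\ol{F(\teta)})\le C\theta_n^2\rho_n$.
\item[\textup{(ii)}] Under \textup{(S)}, the limit $\sigma^2$ exists, and $(\theta_n^2\rho_n)^{-1}\log\E\exp(u\theta_n\ol{F(\teta)})\to\sigma^2u^2/2$ for all $u\in\R$.
\end{enumerate}
\end{proposition}

Let $B_0=[0,6)^d$, and let $\cA(y)$ be the event that $\eta\cap B_0\subset[2,4]^d$ and $F(\eta\cap B_0)\ge y$.

\begin{lemma}\label{lem:plant}
If $s=1$ and $d\ge3$, then $\log\P(\cA(y))\ge-Cy^{1/\gamma}\log(y/\lambda_n)$ for all large $y$.
\end{lemma}

We record two elementary consequences.
On $\cA(y)$ we have $F(\eta)\ge F(\eta\setminus B_0)+y$, and $\cA(y)$ is independent of $\eta\setminus B_0$.
Also $\E|F(\eta)-F(\eta\setminus B_0)|\le C$ by \eqref{eq:Phi} below.
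So Chebyshev's inequality gives, for fixed $\eps>0$ and $t_n/\sqrt{\rho_n}\to\infty$,
\begin{equation}\label{eq:plant}
\P(\ol{F_n}\ge t_n)\ge\tfrac12\P\bigl(\cA((1+\eps)t_n)\bigr).
\end{equation}
Next, $\P(N_z\ge j)\le(e\lambda_n/j)^j$.
Suppose that $g(j)=0$ for $j\le M$ and $0\le g(j)\le\frac12j\log(j/\lambda_n)$ for $j>M$.
Then
\begin{equation}\label{eq:poisson}
\log\E\exp\Bigl(\sum_zg(N_z)\Bigr)\le C|W_n|\sum_{j>M}(e^2\lambda_n/j)^{j/2}\le\rho_nM^{-M/3}.
\end{equation}
In the same way, by Lemma \ref{lem:dec},
\begin{equation}\label{eq:mean}
\E|F(\eta)-F(\teta)|\le C\,\E\Sigma_{k+1}\le\rho_nM^{-M/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mdp}]
Put $\theta=b_n/\rho_n$, $a_n=b_n^2/\rho_n$ and $M=\lceil\theta^{-1/(2k+2)}\rceil$.
Then $\theta M^{k+1}\to0$, $\rho_nM^{-M/3}=o(a_n)$ and $a_n=o(b_n)$.
By Proposition \ref{prop:gauss} and the G\"artner--Ellis theorem, $\ol{F(\teta)}/b_n$ satisfies the desired LDP.
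By \eqref{eq:mean}, the means of $F(\eta)$ and $F(\teta)$ differ by $o(b_n)$.

Call $Z_n\ge0$ \emph{negligible} if $a_n^{-1}\log\P(Z_n>\eps b_n)\to-\infty$ for all $\eps>0$.
Taking $g(j)=\one\{j>M\}$ in \eqref{eq:poisson} gives
\[
\P(M^{k+1}|\cH|>\eps b_n)\le\exp\bigl(-\eps a_n/(\theta M^{k+1})+o(a_n)\bigr).
\]
So $M^{k+1}|\cH|$ is negligible.
By Lemma \ref{lem:dec} and exponential equivalence, this proves the LDP for $s<1$.
Since $F(\eta\cap\cH^+)\ge0$, it also proves the upper bound in (iii).
For the lower bound in (iii), note that $|F(\eta)-F(\teta)|\le C\eps b_n$ on the event $\{\Sigma_{k+1}\le\eps b_n\}$.
This event is independent of $\teta$, and its probability tends to one.

Now assume \eqref{eq:range}, which is automatic for $d=2$ because then $\gamma=1$.
We show that $\Sigma_\gamma$ is negligible.
Let $m=\lceil b_n^{1/\gamma}\rceil$, so that $a_n=o(m\log(m/\lambda_n))$.
Since $\rho_n\le m^{2\gamma}$,
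\[
\P\bigl(\max_zN_z>m\bigr)\le C\rho_n\lambda_n^{-k-2}(e\lambda_n/m)^m\le\exp\bigl(-\tfrac12m\log(m/\lambda_n)\bigr).
\]
For any fixed $K$, the function $g(j)=K\theta j^\gamma\one\{M<j\le m\}$ is allowed in \eqref{eq:poisson}.
This is clear for $\gamma=1$.
For $\gamma\ge2$, the ratio $j^{\gamma-1}/\log(j/\lambda_n)$ increases with $j>M$, so it suffices to check $j=m$, where $g(m)\le CKa_n$.
Hence
\[
\P\bigl(\Sigma_\gamma>\eps b_n,\ \max_zN_z\le m\bigr)\le\exp(-K\eps a_n+o(a_n)).
\]
As $K$ is arbitrary, $\Sigma_\gamma$ is negligible, and the LDP follows.

Finally, let $s=1$ and $d\ge3$, and suppose that \eqref{eq:range} fails.
Along a subsequence, \eqref{eq:plant} and Lemma \ref{lem:plant} give $\log\P(\ol{F_n}\ge xb_n)\ge-Cx^{1/\gamma}a_n$ for each fixed $x\ge1$, with $C$ independent of $x$.
For large $x$ this contradicts the LDP upper bound.
\end{proof}

\subsection{Topological estimates}

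Let $X=X_1\cup X_2$ and $X_0=X_1\cap X_2$, and suppose that every simplex of $\cC(X,1)$ lies in $X_1$ or in $X_2$.
For $u\in\{s,1\}$, consider the natural map
\[
H_k(\cC(X_1,u))\oplus H_k(\cC(X_2,u))\to H_k(\cC(X,u)).
\]
These maps commute with the inclusions from $u=s$ to $u=1$.
So $F(X)-F(X_1)-F(X_2)$ is at most the dimension of the cokernel at $u=s$, and at least minus the dimension of the kernel at $u=1$.
The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:mv}
-\dim H_k(\cC(X_0,1))\le F(X)-F(X_1)-F(X_2)\le\dim H_{k-1}(\cC(X_0,s)).
\end{equation}
This applies to $X_1=X\setminus A$ and $X_2=X\cap A^+$ for any union $A$ of cubes $Q_z$.

Let $\Delta_z(X)=F(X)-F(X\setminus Q_z)$ and $j=|X\cap\Lambda_1(z)|$.
Then
\begin{equation}\label{eq:Phi}
|\Delta_z(X)|\le\Phi_z(X):=Cj^{k+1}\one\{j\ge k+2\}.
\end{equation}
The polynomial bound follows from \eqref{eq:mv} by counting simplices.
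If $j\le k+1$, the link of each point of $X\cap Q_z$ has at most $k$ vertices, and so has no reduced homology in degrees $k-1$ and $k$.
Deleting such a point induces an isomorphism on $H_k$ at both radii.

For $s<1$ we use the snapping argument of Edelsbrunner, Kahle and Kanazawa \cite{ekk}.
Cut each $Q_z$ into boundedly many pieces of diameter at most $(1-s)/2$, and let $X'\subset X$ contain one point from each occupied piece.
Sending each point to its representative is a simplicial map $\cC(X,s)\to\cC(X',1)$.
Within $\cC(X,1)$ it is contiguous to the inclusion.
Therefore
\begin{equation}\label{eq:snap}
F(X)\le\beta_k(X')\le C\,|\{z:X\cap Q_z\ne\emptyset\}|\qquad(s<1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Apply \eqref{eq:mv} with $A=\cH$ to $\eta$ and to $\teta$, which agree outside $\cH$.
The sets $\teta\cap\cH^+$ and $\eta\cap\cH^+\setminus\cH$ span at most $CM^{k+1}|\cH|$ simplices of dimension at most $k$.
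This proves the first claim, and \eqref{eq:snap} proves the last.
For the remaining claim, delete the cubes one at a time, and apply \eqref{eq:mv} with $s=1$ and Theorem \ref{thm:ep} at each step.
This gives $F(X)\le\beta_k(X)\le C\sum_z|X\cap Q_z|^\gamma$ for every finite $X$.
For $X=\eta\cap\cH^+$, each cube that is not heavy has fewer points than an adjacent heavy cube.
\end{proof}

\subsection{The truncated process}\label{sec:gauss}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
On a bounded number of cubes, the law of $\teta$ has density at most $1+o(1)$ with respect to that of $\eta$.
We have $\E\Phi_z(\eta)^2\le C\lambda_n^{k+2}$ and $\Phi_z(\teta)\le CM^{k+1}$.
So (i) follows from Lemma \ref{lem:es} with $Y_z=\Phi_z$.
We now prove (ii).

\emph{Step} 1.
For an integer $R\ge k+3$, let $\Omega_{z,R}(X)$ be the supremum of $|\Delta_z(X')-\Delta_z(X'')|$ over finite sets $X',X''$ that agree with $X$ on $\Lambda_R(z)$.
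It is measurable, because $F$ is semi-algebraic for each fixed number of points, and it is at most $2\Phi_z(X)$.
We claim that
\begin{equation}\label{eq:osc}
\lim_{R\to\infty}\limsup_{n\to\infty}\lambda_n^{-k-2}\,\E\,\Omega_{0,R}(\Pi_{\lambda_n})^2=0.
\end{equation}
If $\Lambda_R(0)$ contains at most $k+2$ points, the components meeting $Q_0$ do not depend on the outside configuration, so $\Omega_{0,R}=0$.
The expectation is therefore at most $C_R\lambda_n^{k+3}$, which proves the claim for $\lambda=0$.

Let $\lambda>0$.
By (S) and the multivariate Mecke formula, almost surely the cost of adding $x$ to $\Pi_\lambda\setminus Y$ stabilizes for every finite $Y\subset\Pi_\lambda$ and every $x\in Y$.
Deleting the points of $Q_0$ one at a time shows that $\Omega_{0,R}(\Pi_\lambda)=0$ for large $R$.
For fixed $R$, the expectation in \eqref{eq:osc} is continuous in the intensity.
Dominated convergence finishes the proof of the claim.

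\emph{Step} 2.
Tile $\R^d$ by lattice cubes of side $R^2$, and call those contained in $W_n$ \emph{boxes}.
Put $S(X)=\sum_BF(X\cap B)$, where $B$ runs over the boxes, and $G=F-S$.
Lemma \ref{lem:es} applies to $G$ with $Y_z=\Omega_{z,R}$ if $\Lambda_R(z)$ lies in a box, and with $Y_z=2\Phi_z$ otherwise.
The second case covers a fraction at most $2d/R+o(1)$ of the indices.
By \eqref{eq:osc}, there are numbers $\delta_R\to0$ such that, for all $u\in\R$,
\begin{equation}\label{eq:G}
\limsup_n\frac{\Var G(\eta)}{\rho_n}\le\delta_R,\qquad
\limsup_n\frac{\log\E\exp(u\theta_n\ol{G(\teta)})}{\theta_n^2\rho_n}\le\delta_Ru^2 .
\end{equation}

\emph{Step} 3.
Expand the first two moments of $F(\eta\cap B)$ and of $F(\teta\cap B)$ according to the number of points in $B$.
Only terms with at least $k+2$ points contribute.
By dominated convergence, both variances, divided by $|B|\lambda_n^{k+2}$, converge to the same finite limit $v_R$.
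The summands of $S(\teta)$ are i.i.d.\ and bounded by $C_RM^{k+1}=o(1/\theta_n)$.
Hence
\[
\frac{\Var S(\eta)}{\rho_n}\to v_R,\qquad
\frac{\log\E\exp(u\theta_n\ol{S(\teta)})}{\theta_n^2\rho_n}\to\frac{v_Ru^2}2 .
\]
By \eqref{eq:G}, every limit point of $(\Var F_n/\rho_n)^{1/2}$ is within $\delta_R^{1/2}$ of $v_R^{1/2}$.
So $\sigma^2$ exists and equals $\lim_Rv_R$.
Let $p,p'$ be conjugate exponents, and apply H\"older's inequality to $F=S+G$ and to $S=F-G$.
It shows that every limit point of $(\theta_n^2\rho_n)^{-1}\log\E\exp(u\theta_n\ol{F(\teta)})$ lies between
\[
(v_R/2-p'\delta_R)u^2/p\qquad\text{and}\qquad(pv_R/2+p'\delta_R)u^2 .
\]
Letting $R\to\infty$ and then $p\downarrow1$ proves (ii).
\end{proof}

We now justify Remark \ref{rem:var}.
For $\lambda=0$, only the term with $k+2$ points survives in Step 3, which gives the stated integral.
For $s=1$, the integrand equals one near a regular simplex of suitable size.
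For $\lambda>0$, take boxes so large that $F$ is not almost surely constant on the part of a box at distance more than one from its boundary.
This is possible because a fine net of a large $k$-sphere has $F\ge1$.
Condition on all points except those in the inner parts of the boxes whose margins are empty.
These inner parts contribute independent summands, so $\Var F_n\ge c|W_n|$.

\subsection{Configurations with many holes}

The following construction is a variant of that of Edelsbrunner and Pach \cite{ep}, arranged so that its tolerance is visibly polynomial.

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Here $\gamma\ge2$, $2\gamma-1\le d$ and $\gamma-1\le k\le2\gamma-1$.
Let $v_1,\dots,v_\gamma\in\R^{\gamma-1}$ be unit vectors forming a regular simplex centered at $0$, and let $e_1,\dots,e_\gamma$ be an orthonormal basis of an orthogonal copy of $\R^\gamma$.
For large $m$, put $h=m^{-3}$ and $U=mh$.
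The $i$th \emph{class} consists of the points
\[
(1-c_0u^2)v_i+ue_i,\qquad u\in\{0,h,\dots,mh\},\qquad\text{where }c_0=\tfrac12(1-1/\gamma).
\]

The squared radius of the smallest ball containing a finite set is the largest variance of a probability measure on that set.
Consider a measure that gives class $i$ mass $w_i$, and under which $u$ has mean $\mu_i$ and second moment $q_i$ within that class.
Put $\psi=|\sum_iw_i(1-c_0q_i)v_i|$.
Then $w_i=1/\gamma+O(\psi+U^2)$, and the variance is
\[
1+\sum_i\Bigl(\frac{w_iq_i}\gamma-w_i^2\mu_i^2\Bigr)-\psi^2+O(U^4)
=1+\gamma^{-2}\sum_i(q_i-\mu_i^2)-\psi^2+O(U^2\psi+U^4).
\]
Suppose that a set meets every class, and that its parameters $u$ in class $i$ span an interval of length $j_ih$.
Maximizing the variance shows that its squared radius is
\[
1+\frac{h^2}{4\gamma^2}\sum_ij_i^2+O(U^4),\qquad\text{and }U^4=o(h^2).
\]
Averaging the squared distances to one point from each class shows that its center is $O(U)$.
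A set that misses class $i$ is within squared distance $1-cU$ of the point $-Uv_i$.

Fix $0\le\ell\le\gamma-1$, and use balls of radius $R$, where $R^2=1+(\ell+\frac12)h^2/(4\gamma^2)$.
The resulting \v{C}ech complex $\cK$ consists of the sets that miss a class and the sets with $\sum j_i^2\le\ell$.
The former make up a subcomplex $\cK_0$, which is homotopy equivalent to a $(\gamma-2)$-sphere by the nerve theorem.
Let $\cK_1$ be $\cK_0$ together with the faces for which all $j_i\le1$.

Filter the chains of $(\cK,\cK_1)$ by $\sum j_i^2$.
The graded pieces split according to the extreme points in each class.
Each summand is a shift of the augmented chain complex of the full simplex on the nonempty set of intermediate points.
So $H_*(\cK,\cK_1)=0$.
The chain complex of $(\cK_1,\cK_0)$ is that of the $\ell$-skeleton of the cubical grid $[0,m]^\gamma$, shifted by $\gamma-1$.
In this grid, the $(\ell+1)$-cells parallel to the first $\ell+1$ axes have independent boundaries.
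Hence
\[
\dim H_{\gamma-1+\ell}(\cK)\ge m^\gamma-1 .
\]
This covers all $k\le2\gamma-2$.

In the remaining case, $k=2\gamma-1$ and $d=2\gamma$.
Take $\ell=\gamma-1$ and add the points $\pm(R+h/m)e$, where $e$ is a unit vector orthogonal to $\R^{2\gamma-1}$.
They are not adjacent.
Each face of $\cK$ is within squared distance $R^2-ch^2$ of a point $x\in\R^{2\gamma-1}$ with $|x|=O(U)$.
The point $x\pm hm^{-1/2}e$ is then within squared distance $R^2-ch^2/2$ of this face and of $\pm(R+h/m)e$.
The new complex is therefore the suspension of $\cK$, and its $k$th Betti number is at least $m^\gamma-1$.

All comparisons of radii above have a margin of order at least $h^2=m^{-6}$.
So the complex is unchanged when each point moves by at most $m^{-7}$.
Rescale by $1/(2R)$ and translate to the center of $B_0$.
The event that $\eta\cap B_0$ has one point in each of the $O(m)$ small balls, and no other point, has probability at least $\exp(-Cm\log(m/\lambda_n))$.
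\end{proof}

\section{Proof of the upper tail asymptotics}\label{sec:tail}

In this section $d\ge3$, $k=s=1$ and $\lambda>0$.
Theorem \ref{thm:tail} follows from two estimates for bounded regions, which are proved afterwards.
In the first, $K\ge1$ is fixed and $D\subset[0,N^K]^d$ is a measurable set covered by at most $K$ cubes $Q_z$.

\begin{proposition}\label{prop:upper}
Fix $u>0$, and let $X$ be a Poisson process of intensity at most $K$ on $D$.
As $N\to\infty$, uniformly in $D$ and in the intensity,
\[
\P\bigl(|X|\le KN,\ \beta_1(X)\ge uN^2\bigr)\le\exp\bigl(-(2\kappa_d\sqrt u-o(1))N\log N\bigr).
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
As $n,N\to\infty$, we have $\P(\cA(N^2))\ge\exp(-(2\kappa_d+o(1))N\log N)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tail} and Corollary \ref{cor:ldp}]
Write $t=t_n$ and $N=\sqrt t$, so that $2N\log N=\sqrt t\log t$.
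Use the truncation of Section \ref{sec:mdp} with $M=\lceil\log t\rceil$.
Since $\rho_n\le t^2$, we have $\rho_nM^{-M/3}\to0$.
Thus $\P(\zeta=\emptyset)\to1$, and the means of $F(\eta)$ and $F(\teta)$ differ by $o(1)$.

\emph{Step} 1.
Fix a small $\tau>0$.
Let $\zeta'$ consist of the points in the cubes with $N_z>\tau N$, and put $\Sigma'=\sum_zN_z^2\one\{M<N_z\le\tau N\}$.
Apply \eqref{eq:poisson} with
\[
g(j)=\tfrac14j\log N\cdot\one\{j>\tau N\}\qquad\text{and}\qquad g(j)=\frac{j^2\log N}{4\tau N}\one\{M<j\le\tau N\}.
\]
We find that $|\zeta'|\le100N$ and $\Sigma'\le100\tau t$ outside an event of probability $4e^{-25N\log N}$.
This event can be ignored, because $2\kappa_d\le18$.

Adding an edge to a complex raises $\beta_1$ by at most one, and adding any other simplex does not raise it.
The number of edges spanned by $\eta\cap\cH^+$ and not by $\zeta'$ is at most $C(\tau N|\zeta'|+\Sigma'+M^2|\cH|)$.
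Also $M^2|\cH|\le\Sigma'+M|\zeta'|$.
Given $\eps>0$ with $1/\eps$ an integer, Lemma \ref{lem:dec} therefore lets us choose $\tau$ so that, outside the ignored event,
\[
\ol{F_n}\le\ol{F(\teta)}+\beta_1(\zeta')+\eps t .
\]
The two random terms on the right are independent.
The set $\zeta'$ occupies at most $100/\tau$ cubes, for which there are $N^{O(1)}$ choices.
Split according to the value of $\beta_1(\zeta')$ and apply Proposition \ref{prop:upper}.
Up to the ignored event, $\P(\ol{F_n}\ge t)$ is at most
\begin{equation}\label{eq:sum}
\sum_{u\in\{0,\eps,\dots,1-2\eps\}}\P\bigl(\ol{F(\teta)}\ge(1-u-2\eps)t\bigr)\exp\bigl(-(1-o(1))\kappa_d\sqrt{ut}\log t\bigr),
\end{equation}
where the first factor is omitted for $u=1-2\eps$.

\emph{Step} 2.
Suppose that $t/(n\log n)^{2/3}\to\infty$.
For any fixed $K'$, Proposition \ref{prop:gauss}(i) with $\theta_n=K't^{-1/2}\log t$ gives
\begin{equation}\label{eq:crude}
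\P\bigl(|\ol{F(\teta)}|\ge\eps t\bigr)\le\exp\bigl(-(K'\eps-o(1))\sqrt t\log t\bigr).
\end{equation}
So only the last term of \eqref{eq:sum} matters, and letting $\eps\to0$ gives the upper bound on the probability in (i).
The lower bound follows from \eqref{eq:plant} and Proposition \ref{prop:lower}.
In this range \eqref{eq:tail} is equivalent to (i).

To obtain Corollary \ref{cor:ldp}, take $t=xn$.
We have $F(\eta)\ge F(\teta)-CM^2|\cH|$ and $\E e^{|\cH|}\le2$.
With \eqref{eq:crude}, this shows that the lower tail is superexponentially small at speed $\sqrt n\log n$.
Moreover $\ol{F_n}/n\to0$ in probability.
Since $\kappa_d\sqrt x$ is continuous, strictly increasing and unbounded, these tail estimates imply the LDP.

\emph{Step} 3.
By passing to subsequences, it remains to prove (ii) when $t=O((n\log n)^{2/3})$.
Denote the right side of \eqref{eq:tail} by $L_n$; it now has order $t^2/\rho_n$.
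By Proposition \ref{prop:gauss}(ii) with $\theta_n=t/\rho_n$, the variable $\ol{F(\teta)}/t$ satisfies the Gaussian MDP.
So each term of \eqref{eq:sum} is at most $\exp(-(1-C\eps-o(1))L_n)$.

For the lower bound, assume that the minimizers in \eqref{eq:tail} converge to some $u$.
Since $|F(\teta)-F(\teta\setminus B_0)|\le CM^2$, independence gives
\begin{align*}
\P(\ol{F_n}\ge t)&\ge\P(\cA(ut))\,\P\bigl(F(\eta\setminus B_0)-\E F_n\ge(1-u)t\bigr)\\
&\ge\P(\cA(ut))\,\P(\zeta=\emptyset)\,\P\bigl(\ol{F(\teta)}\ge(1-u+\eps)t\bigr).
\end{align*}
Use Proposition \ref{prop:lower} if $u>0$, and $\P(\cA(0))\ge c$ if $u=0$.
The product is at least $\exp(-(1+C\eps+o(1))L_n)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

For small $\eps$ we construct sets $S_+,S_-$ in the unit ball, and exponents $\nu,e_+,e_-$, with three properties:
\begin{itemize}
\item $|a-b|^2=1+O(\eps^2)$ for all $a\in S_+$ and $b\in S_-$;
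\item $|S_\pm|$ has order $\eps^{e_\pm}$;
\item a ball of radius $\eps$ contains a fraction $O(\eps^\nu)$ of either set.
\end{itemize}

For $d=2m+1\in\{3,5\}$, write points as $(x,y,z)\in\R^m\times\R^m\times\R$.
Let
\[
S_+=\bigl\{|x|\le\eps^{1/2},\ |y|\le\eps^{3/2},\ |z-\tfrac12(1-|x|^2)|\le\eps^2\bigr\},
\]
and let $S_-$ be its image under $(x,y,z)\mapsto(y,x,-z)$.
The three properties hold with $\nu=m/2$ and $e_\pm=2m+2$.

For all other $d$, let $m=\lfloor d/2\rfloor$, $p=d-m-1$ and $w=\frac14\eps^{1-(m-1)/p}$.
Write points as $(x,y,z)\in\R^p\times\R^m\times\R$, and let $a_0=(0,0,2^{-1/2})$.
Put
\begin{align*}
S_+&=\bigl\{|x|\le w,\ |y|\le\eps^2,\ z>0,\ \bigl||x|^2+z^2-\tfrac12\bigr|\le\eps^2\bigr\},\\
S_-&=\bigl\{|x|\le\eps^2/w,\ |z|\le\eps^2/w^2,\ \bigl||(x,y,z)-a_0|^2-1\bigr|\le\eps^2\bigr\}.
\end{align*}
On $S_+$ we have $z=2^{-1/2}+O(w^2)$.
So $(a-a_0)\cdot b=O(\eps^2)$, which gives the first property.
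The volumes have orders $w^p\eps^{2m+2}$ and $(\eps^2/w)^{p+2}$, and the third property holds with $\nu=m-1$.
Thus $e_\pm=2m+2$ for even $d$, while $e_+=2m+3$ and $e_-=2m+3-2/m$ for odd $d$.

In every case, the numbers $c_\pm=1+e_\pm/\nu$ satisfy $c_+c_-=\kappa_d^2$.
Shrink both sets by a factor $1-C\eps^2$, so that $1-C_1\eps^2\le|a-b|^2\le1$.
Let $a,a'$ lie in one set with $|a-a'|^2>4C_1\eps^2$, and let $b$ lie in the other.
The measure with masses $\frac14,\frac14,\frac12$ at $a,a',b$ has variance
\[
\tfrac18\bigl(|a-b|^2+|a'-b|^2\bigr)+\tfrac1{16}|a-a'|^2>\tfrac14,
\]
so these points do not span a triangle.
Consequently, $j_+$ and $j_-$ points of $S_+$ and $S_-$ with this separation span a complete bipartite graph whose edges lie in no triangle.
Their first Betti number is at least $(j_+-1)(j_--1)$.

Take $j_\pm=\lceil N\sqrt{c_\mp/c_\pm}\rceil+1$ and $\eps=cN^{-1/\nu}$ with $c$ small.
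When the points are placed one after another, the separation requirement never excludes more than half of $S_\pm$.
After translating to the center of $B_0$, we obtain
\[
\P(\cA(N^2))\ge e^{-6^d\lambda_n}\prod_\pm\frac{(\lambda_n|S_\pm|/2)^{j_\pm}}{j_\pm!}=\exp\bigl(-(c_+j_++c_-j_-)\log N+O(N)\bigr).
\]
Since $c_+j_++c_-j_-=2\kappa_dN+O(1)$, this proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:upper}}

We first replace homology by a graph.
For $|a-b|\le1$, put $h(a,b)=(1-|a-b|^2)^{1/2}$.

\begin{lemma}\label{lem:graph}
Every finite $X\subset\R^d$ carries a set $E$ of edges of length at most one such that $\beta_1(X)\le|E|+C|X|$ and
\begin{equation}\label{eq:sep}
|a-a'|\ge\tfrac12h(a,b)\qquad\text{for all distinct edges }ab,\ a'b\in E.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cK=\cC(X,1)$ and $\cK_0=\cC(X,1/2)$.
By \eqref{eq:snap} and the exact sequence of the pair, $\beta_1(X)\le C|X|+\dim H_1(\cK,\cK_0)$.
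The relative group is spanned by edges, because $\cK_0$ contains every vertex.
Let $E$ be a set of edges that forms a basis.

Suppose that $ab,a'b\in E$ violate \eqref{eq:sep}.
Then $aa'\in\cK_0$.
We claim that $aa'b\in\cK$, which makes the two edges homologous and is a contradiction.
If the triangle is not acute, it lies in the ball having its longest side as a diameter.
If it is acute with circumdiameter $\Delta$, then $|a-b|=\Delta\sin\angle a'$ and $|a-a'|=\Delta\sin\angle b\ge\Delta\cos\angle a'$.
So $\Delta^2\le|a-b|^2+|a-a'|^2\le1$.
\end{proof}

A \emph{cell} is a set $\{x\in D:|P_l(x)|\le1\text{ for }l=0,\dots,d\}$, where the $P_l$ are polynomials of degree at most two with coefficients bounded by $N^{2K+30}$.
Its \emph{double} is defined by $|P_l|\le2$, and its \emph{size} is the volume of its double.
A set is \emph{large} if it has at least $N/(\log N)^C$ points for some constant $C$.
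A tuple $(c_1,\dots,c_q)\in[1,27]^q$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
c_1c_2\ge\kappa_d^2\quad(q=2),\qquad\min_ic_i^2\ge\tfrac43\kappa_d^2\quad(q=3),\qquad\min_ic_i^2\ge2\kappa_d^2\quad(q=4).
\end{equation}
The geometry is contained in the next lemma, proved in Section \ref{sec:geom}.

\begin{lemma}\label{lem:geom}
Let $q\in\{2,3,4\}$.
Along a sequence $N\to\infty$, let $X\subset D$ have at most $KN$ points, let $E$ be as in Lemma \ref{lem:graph}, and let $Y_1,\dots,Y_q\subset X$.
Suppose that at least $cN^q$ tuples in $Y_1\times\dots\times Y_q$ are cliques of $E$.
Then there is an admissible $(c_1,\dots,c_q)$ such that, along a subsequence, each $Y_i$ has a large subset contained in a cell of size at most $N^{1-c_i+o(1)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $\tau>0$ with $1/\tau$ an integer, and let $m=\lceil Ne^{-\sqrt{\log N}}\rceil$.
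We assign a \emph{cost} $c(a)$ to each $a\in X$.
Go through the values $c=27,27-\tau,\dots,1+\tau$ in this order.
As long as some cell of size at most $N^{1-c}$ contains $m$ points with no cost yet, give these $m$ points the cost $c$.
The points left at the end get cost $1$.
Put $T(X)=\sum_ac(a)$.

\emph{Step} 1.
We show that, uniformly in $T\ge0$,
\begin{equation}\label{eq:cost}
\P(|X|\le KN,\ T(X)\ge T)\le N^{-T}e^{o(N\log N)}.
\end{equation}
Round the coefficients of a cell to multiples of $N^{-3K}$, and replace the bound $1$ by $3/2$.
The resulting set lies between the cell and its double, and only $N^{O(1)}$ sets arise in this way.
For $j\le KN$ labelled points, the procedure forms at most $KN/m$ groups.
The number of choices for the groups, their costs and their rounded cells is at most
\[
(KN/m+1)^{KN}N^{O(N/m)}=e^{o(N\log N)}.
\]
For each choice, the possible positions have volume at most $K^jN^{j-T(X)}$.
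Their Poisson density is at most $K^j/j!\le K^je^NN^{-j}$.
Summing over the choices and over $j$ gives \eqref{eq:cost}.

\emph{Step} 2.
Consider any sequence of sets $X\subset D$ with $|X|\le KN$.
We show that
\begin{equation}\label{eq:turan}
\beta_1(X)\le\frac{(1+\tau)^2T(X)^2}{4\kappa_d^2}+o(N^2).
\end{equation}
Put $c^*(a)=\min\{c(a)+\tau,27\}$, and call the set of points with a given cost a \emph{level}.
If $c<27$, no cell of size at most $N^{1-c-\tau}$ contains $m$ points of cost $c$.
Every large set eventually has more than $m$ points.
So, by Lemma \ref{lem:geom}, a $q$-tuple of levels whose values of $c^*$ are not admissible spans $o(N^q)$ cliques.
The number of levels is bounded.
By Theorem \ref{thm:removal}, we may delete $o(N^2)$ edges from $E$ to get a graph $E'$ in which $c^*$ is admissible on every clique with two, three or four vertices.

We now use the argument of Motzkin and Straus \cite{ms}.
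Let $T^*=\sum_ac^*(a)\le(1+\tau)T(X)$, and consider
\[
f(y)=\sum_{ab\in E'}\frac{y_ay_b}{c^*(a)c^*(b)}\qquad\text{on the simplex }\Bigl\{y\ge0,\ \sum_ay_a=T^*\Bigr\}.
\]
We have $f(c^*)=|E'|$.
The function $f$ changes linearly when mass moves between two nonadjacent vertices.
So it has a maximizer supported on a clique, say with $q$ vertices.
On that clique, $\sum y_ay_b\le\frac12(1-1/q)T^{*2}$.
By \eqref{eq:adm}, each denominator is at least $2(1-1/q)\kappa_d^2$; for $q>4$, apply \eqref{eq:adm} to subcliques with four vertices.
Hence $|E'|\le T^{*2}/(4\kappa_d^2)$, which proves \eqref{eq:turan}.

Since the sequence was arbitrary, the error in \eqref{eq:turan} is uniform.
Combine \eqref{eq:cost} and \eqref{eq:turan}, and let $\tau\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:geom}}\label{sec:geom}

The case $q=2$ reduces to the following inequality, proved in Section \ref{sec:opt}.

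\begin{lemma}\label{lem:opt}
Let $y_l,\mu_l$, $1\le l\le d$, be real numbers with $0\le\mu_l\le1-|y_l|$ and $\min_l\mu_l=0$.
Put
\[
P_\pm=\sum_ly_l^\pm,\qquad\alpha_\pm=\max_l(\pm y_l-\mu_l),\qquad e_\pm=1+\alpha_\pm+\sum_l(1\mp y_l).
\]
Suppose that, for both signs,
\begin{equation}\label{eq:nu}
0<\nu\le P_\pm-\alpha_\pm-\min_l(y_l^\mp+\mu_l).
\end{equation}
Then the numbers $c_\pm=1+e_\pm/\nu$ satisfy $c_\pm\ge3$ and $c_+c_-\ge\kappa_d^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
It suffices to find numbers $c_i\ge3$ satisfying \eqref{eq:adm}.
Indeed, $\kappa_d^2\le81$, so these inequalities survive when each $c_i$ is replaced by $\min\{c_i,27\}$.

\emph{Step} 1: \emph{complete separated sets.}
Call a family of cliques \emph{dense} if it has at least $N^q/(\log N)^C$ members.
By dyadic pigeonholing, there are a dense family $\cQ$ and numbers $h_{ij}\ge N^{-13}$ with the following property.
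Every $(a_1,\dots,a_q)\in\cQ$ has $h(a_i,a_j)\le h_{ij}$, and also $h(a_i,a_j)>h_{ij}/2$ unless $h_{ij}=N^{-13}$.
Put $\eps_i=\max_{j\ne i}h_{ij}$.

Suppose that $\eps_i>N^{-13}$.
Discard the cliques whose $i$th vertex is the $i$th vertex of fewer than $|\cQ|/(2KN)$ members of $\cQ$.
At least half of the cliques remain.
Some choice of the other $q-1$ vertices is completed to a remaining clique by a large set $A_i\subset Y_i$.
By \eqref{eq:sep}, this set is $\eps_i/4$-separated.
The cliques with $i$th vertex in $A_i$ still form a dense family.
Do this successively for each such $i$, and then apply Theorem \ref{thm:fps}.
We obtain large sets $A_i\subset Y_i$ such that
\begin{equation}\label{eq:unit}
1-\min\{\eps_i,\eps_j\}^2\le|a-b|^2\le1\qquad(a\in A_i,\ b\in A_j,\ i\ne j).
\end{equation}
If some $\eps_i$ equals $N^{-13}$, then every $A_j$ lies in a spherical shell of width $O(N^{-26})$, and we take all $c_j=27$.
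So we may assume that each $A_i$ is $\eps_i/4$-separated.
Its diameter is at most $2$, whence $\eps_i\le N^{-1/d+o(1)}$.
Expanding the squares in \eqref{eq:unit} gives
\begin{equation}\label{eq:polar}
|(a-a')\cdot(b-b')|\le\min\{\eps_i,\eps_j\}^2\qquad(a,a'\in A_i,\ b,b'\in A_j,\ i\ne j).
\end{equation}

\emph{Step} 2: \emph{the case $q=2$.}
Here $\eps_1=\eps_2=\eps$.
Apply John's theorem to the convex hull of $A_1-A_1$ and the ball of radius $\eps^2$ about $0$.
By \eqref{eq:polar}, we get orthonormal coordinates and numbers $w_l>0$ such that, in direction $l$, the set $A_1$ has width $O(w_l)$ and $A_2$ has width $O(\eps^2/w_l)$.

Pigeonhole again and apply Theorem \ref{thm:fps}.
After passing to large subsets, there are $v_l\in[\eps,2]$ such that all $a\in A_1$ and $b\in A_2$ satisfy $|a_l-b_l|\le v_l$, and also $|a_l-b_l|>v_l/2$ unless $v_l=\eps$.
Both widths in direction $l$ are now at most $2v_l$.
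So the width bounds persist when $w_l$ is replaced by the nearest point of $[\eps^2/v_l,v_l]$.
Keeping a constant fraction of each set, we may assume that the widths are at most $w_l/8$ and $\eps^2/(8w_l)$.

Fix $a\in A_1$ and $b\in A_2$.
Then $A_1$ lies in the cell given by
\[
|x_l-a_l|\le w_l/8\quad(1\le l\le d),\qquad\bigl||x-b|^2-1\bigr|\le\eps^2 .
\]
Let $j$ maximize $v_lw_l$, and put $V=v_jw_j$ and $V'=\max_lv_l\min\{w_l,\eps\}$.
Then $\eps^2\le V'\le V$.
We claim that
\begin{equation}\label{eq:two}
\text{size of the cell}\le C\frac{\eps^2}V\prod_lw_l,\qquad|A_1|\le C\frac{V'}V\prod_l\max\{1,w_l/\eps\}.
\end{equation}
The first bound is trivial if $v_j=\eps$, since then $V=\eps^2$.
Otherwise $x_j-b_j$ has constant sign and modulus at least $v_j/4$ on the double.
So each line in direction $j$ meets the double in length $O(\eps^2/v_j)$, which gives the bound.

The second bound is the packing bound for a box if $w_j\le\eps$, since then $V'=V$.
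Otherwise cut the box, in the directions $l\ne j$, into columns with sides at most $\min\{w_l,\eps\}$.
In a column, $\sum_{l\ne j}(x_l-b_l)^2$ varies by $O(V')$.
So the points of $A_1$ in it have $x_j$ in an interval of length $O(V'/v_j)$, and $V'/v_j\ge\eps$.
There are therefore $O(V'/(v_j\eps))$ of them, which proves \eqref{eq:two}.

The same bounds hold for $A_2$, with $\eps^2/w_l$ in place of $w_l$.
Pass to a subsequence along which
\[
N=\eps^{-\nu+o(1)},\qquad w_l=\eps^{1-y_l+o(1)},\qquad v_l=\eps^{\mu_l+o(1)}.
\]
Then $\nu\ge1/13$ and $0\le\mu_l\le1-|y_l|$, and $\min_l\mu_l=0$ because $|a-b|\to1$.
The bounds on $|A_1|$ and $|A_2|$ become \eqref{eq:nu}.
The two cells have sizes at most $\eps^{e_\pm+o(1)}=N^{1-c_\pm+o(1)}$.
Lemma \ref{lem:opt} finishes this case.

\emph{Step} 3: \emph{the cases $q=3,4$.}
We flatten the sets by inversions.
Fix $a_i\in A_i$.
By pigeonholing, there are $R_i>0$ and a large set $A_i'\subset A_i$ on which $\bigl||x-a_i|^2-R_i^2\bigr|\le R_i^2/4$.
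The map
\[
\iota_i(x)=R_i^2\,\frac{x-a_i}{|x-a_i|^2}
\]
changes distances by a factor at most $2$ on the doubled shell.
For $x\in A_i'$ and $j\ne i$, \eqref{eq:unit} gives
\begin{equation}\label{eq:shell}
\bigl||x-a_j|^2-|a_i-a_j|^2\bigr|\le\min\{\eps_i,\eps_j\}^2 .
\end{equation}
On the doubled shell, this inequality, or its double, implies
\begin{equation}\label{eq:slab}
\iota_i(x)\cdot(a_j-a_i)=R_i^2/2+O(\min\{\eps_i,\eps_j\}^2).
\end{equation}

Let $\Gamma_i$ be the convex hull of $\iota_i(A_i')-\iota_i(A_i')$.
John's theorem gives orthogonal vectors $w_{i,l}\in\Gamma_i$ with $\Gamma_i\subset\sum_l[-\sqrt d,\sqrt d]\,w_{i,l}$.
Call $w_{i,l}$ \emph{long} if $|w_{i,l}|\ge\eps_i\log N$, and let $p_i$ be the number of long vectors.
Since $A_i'$ is large and separated,
\begin{equation}\label{eq:long}
\prod_{l:\,w_{i,l}\text{ long}}\frac{|w_{i,l}|}{\eps_i}\ge N^{1-o(1)},\qquad\text{so that}\quad p_i\ge1\quad\text{and}\quad\eps_i\le N^{-1/p_i+o(1)}.
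\end{equation}
For $i\ne j$, \eqref{eq:polar} and \eqref{eq:slab} give $w_{i,l}\cdot w_{j,l'}=O(\eps_i\eps_j)$ and $w_{i,l}\cdot(a_j-a_i)=O(\eps_i^2)$.
So the directions of all the long vectors are asymptotically orthogonal to each other and to the edges of the simplex $a_1\cdots a_q$.
That simplex is asymptotically regular with unit edges.
In particular,
\begin{equation}\label{eq:dim}
p_1+\dots+p_q\le d-q+1 .
\end{equation}

The set $A_i'$ lies in the cell defined by its shell, by \eqref{eq:shell} for $j\ne i$, and by $|(x-a_i)\cdot w_{j,l}|\le2\eps_j^2$ for all long $w_{j,l}$ with $j\ne i$.
By \eqref{eq:dim}, these are at most $d+1$ conditions.
The image of the double under $\iota_i$ is bounded.
It lies in slabs of widths $O(\eps_j^2)$ and $O(\eps_j^2/|w_{j,l}|)$, whose unit normals have Gram determinant bounded away from zero.
By \eqref{eq:long}, the size of the cell is at most
\[
N^{o(1)}\prod_{j\ne i}\eps_j^{2+p_j}N^{-1}\le N^{1-c_i+o(1)},\qquad\text{where }c_i=1+\sum_{j\ne i}\Bigl(2+\frac2{p_j}\Bigr).
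\]

If $q=3$, then \eqref{eq:dim} forces $d\ge5$ and $c_i\ge5+8/(d-3)$.
If $q=4$, it forces $d\ge7$ and $c_i\ge7+18/(d-4)$.
We have $\kappa_5=7$, and $\kappa_d\le3+10/(d-3)$ for $d\ge6$.
It follows that $c_i\ge2\kappa_d/\sqrt3$ for $q=3$, and $c_i\ge\sqrt2\kappa_d$ for $q=4$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:opt}}\label{sec:opt}

The assumptions give
\begin{equation}\label{eq:o1}
|\alpha_\pm|\le1,\qquad\alpha_++\alpha_-\ge0,\qquad y_l^\pm\le\tfrac12(1+\alpha_\pm).
\end{equation}
Let $i_\pm$ attain the minimum in \eqref{eq:nu}.
Since $\alpha_\pm\ge\pm y_{i_\pm}-\mu_{i_\pm}$,
\begin{equation}\label{eq:o2}
\nu\le P_\pm-y_{i_\pm}^\pm,\qquad\nu\le P_\pm-\alpha_\pm-y_{i_\pm}^\mp .
\end{equation}
Some $\mu_l$ vanishes, so one of the two minima is zero.
Therefore
\begin{equation}\label{eq:o3}
y_{i_+}\ge0\qquad\text{or}\qquad y_{i_-}\le0 .
\end{equation}
Let $p_+$ and $p_-$ count the positive and the negative $y_l$.
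By \eqref{eq:o1} and \eqref{eq:o2},
\begin{equation}\label{eq:o4}
\nu\le\tfrac12p_\pm(1+\alpha_\pm)-\max\{\alpha_\pm,0\}\le\max\{p_\pm/2,\ p_\pm-1\}.
\end{equation}
Thus $\nu\le1/2$ if $d=3$, and $\nu\le\lfloor d/2\rfloor-1$ if $d\ge4$.

\emph{Step} 1.
With $\nu_1=\min\{\nu,1\}$, we show that
\begin{equation}\label{eq:o5}
e_\pm\ge2+2\nu+2\nu_1 .
\end{equation}
By symmetry it suffices to treat $e_+$.
Let $J=\{l\ne i_-:y_l<0\}$, $J'=\{l\ne i_-:y_l\ge0\}$ and $r=|J|$.
By \eqref{eq:o2}, $\nu\le r(1+\alpha_-)/2\le r$, and
\[
\sum_{l\in J\cup\{i_-\}}(1-y_l)=r+1+P_--y_{i_-}^+\ge r+1+\alpha_-+\nu\ge r+\frac{2\nu}r+\nu\ge1+2\nu+\nu_1 .
\]
The last inequality is $(r-1)(1-2\nu/r)\ge0$ for $\nu\le1$, and $(r-2)(1-\nu/r)\ge0$ for $\nu>1$.

The other terms of $e_+$ add up to at least $1+\alpha_++|J'|(1-\alpha_+)/2$.
If $|J'|\ge2$, this is at least $2$.
By \eqref{eq:o3} and the first inequality in \eqref{eq:o2}, we always have $\nu\le|J'|(1+\alpha_+)/2$.
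So $J'$ is not empty, and if $|J'|=1$, these terms add up to at least $1+\nu$.
This proves \eqref{eq:o5}.

It follows that $c_\pm\ge3+2(1+\nu_1)/\nu$, which decreases in $\nu$.
With the bounds on $\nu$, we get $c_\pm\ge\kappa_d$ for $d=3$, for $d=5$ and for all even $d$.

\emph{Step} 2.
Let $d=2m+1$ with $m\ge3$.
If $\nu\le1$, then $c_\pm\ge7>\kappa_d$.
So assume $\nu>1$, and put
\[
g=m-1-\nu\ge0,\qquad a_\pm=1-\alpha_\pm\ge0,\qquad x_\pm=e_\pm-2\nu-4\ge0 .
\]
Then $c_\pm\ge(3m+1+x_\pm)/(m-1)$.
By \eqref{eq:kappa}, it suffices to prove
\begin{equation}\label{eq:goal}
(3m+1)\Bigl(x_++x_--2+\frac2m\Bigr)+x_+x_-\ge1-\frac2m .
\end{equation}
This is clear if $x_++x_-\ge2$, so assume $x_++x_-<2$.
The definitions give
\begin{equation}\label{eq:x}
x_\pm=2g+P_\mp-(P_\pm-\alpha_\pm),\qquad x_++x_-=2+4g-a_+-a_- .
\end{equation}
Since $a_++a_-\le2$, we have $g<1/2$, and \eqref{eq:o4} gives $p_\pm\ge m$.
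By symmetry, assume that exactly $m$ of the $y_l$ are negative.
Then \eqref{eq:o1} and \eqref{eq:o2} yield
\begin{equation}\label{eq:P}
\nu\le P_--\alpha_-\le m-1-\tfrac12(m-2)a_-,\qquad\nu\le P_+-\alpha_+\le m-\tfrac12(m-1)a_+ .
\end{equation}
In particular $a_-\le2g$, so
\begin{equation}\label{eq:xsum}
x_++x_-\ge2+2g-a_+ .
\end{equation}

Suppose that $y_{i_+}<0$.
Bounding the other $m-1$ negative terms by \eqref{eq:o1} gives $\nu\le|y_{i_+}|+m-2$, that is, $|y_{i_+}|\ge1-g$.
The second inequality in \eqref{eq:o2} and \eqref{eq:P} then give $(m-1)a_+\le4g$.
Hence $a_+\le2g$, and \eqref{eq:xsum} contradicts $x_++x_-<2$.

So $y_{i_+}\ge0$, and the first inequality in \eqref{eq:o2} gives $\nu\le m(1-a_+/2)$.
Equivalently, $a_+\le2(1+g)/m$.
Together with \eqref{eq:x}--\eqref{eq:xsum}, this yields
\[
x_++x_-\ge2-\frac2m,\qquad x_-\ge1+g-a_+\ge1-\frac2m,\qquad x_+\ge\tfrac12(m-1)a_+-g .
\]
If $x_+\ge1-2/m$, the first two bounds imply $x_+x_-\ge1-2/m$, and \eqref{eq:goal} follows.
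Otherwise the third bound and \eqref{eq:xsum} give
\[
x_++x_--2+\frac2m\ge\frac2m-\frac{2x_+}{m-1}\ge\frac{1-x_+}{m-1}.
\]
The left side of \eqref{eq:goal} is then at least $3(1-x_+)+x_+(1-2/m)\ge1-2/m$. \qed

\appendix

\section{Technical tools and a concentration inequality}\label{app:tools}

\begin{theorem}[\cite{ep}]\label{thm:ep}
For every finite $X\subset\R^d$ and $0\le j\le d-1$, we have $\beta_j(X)\le C|X|^{\min\{j+1,\lceil d/2\rceil\}}$.
\end{theorem}

This bound counts Delaunay simplices, so it holds over any field.

\begin{theorem}[{\cite[Theorem 1.1]{fps}}]\label{thm:fps}
Let $A_1,\dots,A_q\subset\R^d$ be finite.
Consider a relation on $A_1\times\dots\times A_q$ given by a Boolean combination of at most $L$ polynomial inequalities of degree at most $L$.
Suppose that it holds for a fraction at least $\eps$ of the tuples.
Then it holds on a product of subsets $A_i'\subset A_i$ with $|A_i'|\ge c\eps^C|A_i|$, where $c$ and $C$ depend only on $d,q,L$.
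\end{theorem}

\begin{theorem}[Removal lemma; see \cite{cf}]\label{thm:removal}
Let $Y_1,\dots,Y_q$ be vertex sets in a graph with $O(N)$ vertices.
If $Y_1\times\dots\times Y_q$ contains $o(N^q)$ cliques, then all of them can be destroyed by deleting $o(N^2)$ edges.
\end{theorem}

This is the usual clique removal lemma, applied to the $q$-partite graph on disjoint copies of the $Y_i$.

\begin{lemma}\label{lem:es}
Let $G$ be a function of finitely many independent variables $\xi_z$, $z\in\Z^d$.
Let $Y_z\ge0$ be a function of the $\xi_w$ with $\|w-z\|_\infty\le R$.
Suppose that $|G(\xi)-G(\xi')|\le Y_z(\xi)+Y_z(\xi')$ whenever $\xi$ and $\xi'$ differ only at $z$.
Put $v=\sum_z\E Y_z^2$.
Then $\Var G\le2v$.
If moreover $8(2R+1)^d\theta^2\sup_z\|Y_z\|_\infty^2\le1$, then $\log\E e^{\theta\ol G}\le16\theta^2v$.
\end{lemma}

\begin{proof}
Let $\xi^z$ be obtained by resampling $\xi_z$, and put $V_z=\E[(Y_z(\xi)+Y_z(\xi^z))^2\mid\xi]$.
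Then $\sum_z\E V_z\le4v$, and the variance bound is the Efron--Stein inequality.
Its exponential form \cite[Theorem 2]{blm}, with free parameter $1/(2|\theta|)$, gives
\[
\log\E e^{\theta\ol G}\le\log\E\exp\Bigl(2\theta^2\sum_zV_z\Bigr).
\]
The $V_z$ are independent within each of the $L=(2R+1)^d$ residue classes modulo $2R+1$.
By H\"older's inequality and $e^x\le1+2x$ on $[0,1]$, the right side is at most
\[
L^{-1}\sum_z\log\E e^{2L\theta^2V_z}\le4\theta^2\sum_z\E V_z. \qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:stab} and Corollary \ref{cor:lil}}\label{app:stab}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
\emph{Step} 1.
We use convexity, as in the relation between uniqueness and differentiability in percolation \cite{akn}.
We have $F=Z_1+Z_2-Z_3$, where $Z_1,Z_2,Z_3$ are the dimensions of the following spaces: the $k$-cycles of $\cC(X,s)$, the $(k+1)$-cycles of $\cC(X,1)$, and the $(k+1)$-chains of $\cC(X,1)$ with boundary in $\cC(X,s)$.
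Let $Z$ be one of the three.
It is the dimension of a space of chains whose boundary vanishes on certain \emph{tested} simplices.
Whether a simplex is tested depends only on its shape.

For a cube $B$, let $Z_B^0(X)=Z(X\cap B)$.
Define $Z_B^1(X)$ in the same way, but test only simplices having a vertex at distance more than one from the complement of $B$.
The increment $D_xZ_B^i(X)=Z_B^i(X\cup\{x\})-Z_B^i(X)$ is the dimension of the projection of the relevant space onto the simplices containing $x$.
So it increases with $X$, and it is at most the number of these simplices.
The same holds for $Z$.

Let $x$ be at distance more than one from the complement of $B$, and let $B\subset B'$.
Restricting a chain to $B$ does not change its boundary on the simplices tested by $Z_B^1$.
Hence
\[
D_xZ_B^0\le D_xZ_{B'}^0\le D_xZ\le D_xZ_{B'}^1\le D_xZ_B^1
\]
on finite sets.
So the limits $\vartheta^i(\lambda)=\lim_{B\uparrow\R^d}\E D_0Z_B^i(\Pi_\lambda)$ exist and are nondecreasing in $\lambda$.
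By Russo's formula for Poisson processes and dominated convergence,
\[
\frac{\E Z_B^i(\Pi_\lambda)}{|B|}=\int_0^\lambda\frac1{|B|}\int_B\E D_xZ_B^i(\Pi_u)\,dx\,du\longrightarrow\int_0^\lambda\vartheta^i(u)\,du .
\]
The difference $Z_B^1-Z_B^0$ is at most the number of omitted tests, whose mean is $o(|B|)$.
The two monotone functions thus have the same integrals, and they agree outside a countable set.
Where they agree, the integers $D_0Z_B^0(\Pi_\lambda)$ and $D_0Z_B^1(\Pi_\lambda)$ almost surely coincide for some $B$.
Then $D_0Z(X)$ takes this value for every finite $X$ that agrees with $\Pi_\lambda$ on $B$.
This proves the first assertion.

\emph{Step} 2.
Let $k=d-1$, and let $V_u(X)$ be the set of points at distance more than $u/2$ from $X$.
By the nerve theorem and Alexander duality, $F(X)+1$ counts the components of $V_s(X)$ that meet $V_1(X)$.
Meester and Roy \cite{mr} proved that, almost surely, $V_s(\Pi_\lambda)$ and its complement each have at most one unbounded component.
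If the unbounded vacant component exists, it meets $V_1(\Pi_\lambda)$.
Indeed, deleting the points near the origin shows that this has positive probability, and the event is translation invariant.
By the Mecke formula, these facts also hold for $\Pi_\lambda\cup\{0\}$.

Let $Y$ be either of the two processes.
Finitely many components of $V_s(Y)$ meet the closed unit ball.
Choose a cube $B$ that contains the bounded ones, with a margin of width one.
If the unbounded one meets the ball, join the finitely many pieces of its trace on the ball to a point of $V_1(Y)$ by paths inside it, and let $B$ contain these paths with the same margin.
The number of counted components that meet the ball is then the same for all finite sets agreeing with $Y$ on $B$.
Inserting the point $0$ does not affect the components that miss the ball.
This proves (S).

The same argument for the union of balls shows that $\beta_0$ stabilizes.
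The change in the Euler characteristic $\chi$ caused by one point depends only on the neighbors of that point.
For $d=3$, the identity $\beta_1=\beta_0+\beta_2-\chi$ therefore gives (S) for $k=s=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lil}]
Let $T(X)$ be the sum of $F$ over the components of $\cC(X,1)$ with exactly $k+2$ vertices.
On a set of $k+2$ points, $F$ indicates that all proper subsets are simplices at parameter $s$ and the whole set is not a simplex at parameter $1$.
When one point is fixed at $0$, this is the difference of the indicators of two bounded sets that are star-shaped about $0$.
A dilation by $a$ therefore changes it on a set of measure $O(|1-a|)$.
So conditions (H1)--(H6) of \cite{st} hold.
By \cite[Corollary 2.6]{st}, the accumulation points of $\ol{T(\eta)}/\sqrt{2\rho_n\log\log\rho_n}$ almost surely form the interval $[-\sigma,\sigma]$.

Let $G=F-T$.
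Truncate as in Section \ref{sec:mdp}, but with a constant $M$ so large that $|W_n|\lambda_n^M\le n^{-2}$.
Then $\P(\eta\ne\teta)$ and $|\E G(\eta)-\E G(\teta)|$ are $O(n^{-2})$.
With $j=|X\cap\Lambda_{k+3}(z)|$, we have
\[
|G(X)-G(X\setminus Q_z)|\le Cj^{k+1}\one\{j\ge k+3\},
\]
because only components with at least $k+3$ vertices contribute to $G$.
Lemma \ref{lem:es} with $\theta=\pm\rho_n^{-1/2}\log^2n$ gives $\log\E\exp(\theta\ol{G(\teta)})\le C\lambda_n\log^4n\to0$.
So the probabilities $\P(|\ol{G(\eta)}|>\sqrt{\rho_n})$ are summable, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akn} M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987).
\bibitem{besy} Yu. Baryshnikov, P. Eichelsbacher, T. Schreiber and J. E. Yukich. Moderate deviations for some point measures in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).
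\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31 (2003).
\bibitem{ch} S. Chatterjee and M. Harel. Localization in random geometric graphs with too many edges. \emph{Ann. Probab.} 48 (2020).
\bibitem{cf} D. Conlon and J. Fox. Graph removal lemmas. In \emph{Surveys in Combinatorics 2013}. Cambridge University Press, 2013.
\bibitem{dz} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{ekk} H. Edelsbrunner, M. Kahle and S. Kanazawa. Maximum persistent Betti numbers of \v{C}ech complexes. arXiv:2409.05241.
\bibitem{ep} H. Edelsbrunner and J. Pach. Maximum Betti numbers of \v{C}ech complexes. \emph{Proc. 40th Symposium on Computational Geometry} (2024). arXiv:2310.14801.
\bibitem{ers} P. Eichelsbacher, M. Rai\v{c} and T. Schreiber. Moderate deviations for stabilizing functionals in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).
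\bibitem{erdos} P. Erd\H{o}s. On sets of distances of $n$ points in Euclidean space. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 5 (1960).
\bibitem{fps} J. Fox, J. Pach and A. Suk. A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing. \emph{SIAM J. Comput.} 45 (2016).
\bibitem{hst} Y. Hiraoka, T. Shirai and K. D. Trinh. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{ho} C. Hirsch and T. Owada. Large deviation principle for geometric and topological functionals and associated point processes. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{ho2} C. Hirsch and T. Owada. Large deviation principles for component counts in the dense regime. arXiv:2611.24729.
\bibitem{hw} C. Hirsch and D. Willhalm. Upper large deviations for power-weighted edge lengths in spatial random networks. \emph{Adv. in Appl. Probab.} 56 (2024).
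\bibitem{kahle} M. Kahle. Random geometric complexes. \emph{Discrete Comput. Geom.} 45 (2011).
\bibitem{khmt} S. Kanazawa, Y. Hiraoka, J. Miyanaga and K. Tsunoda. Large deviation principle for persistence diagrams of random cubical filtrations. \emph{J. Appl. Comput. Topol.} 8 (2024).
\bibitem{kp} J. Krebs and W. Polonik. On the asymptotic normality of persistent Betti numbers. \emph{Adv. in Appl. Probab.} 57 (2025). arXiv:1903.03280.
\bibitem{mr} R. Meester and R. Roy. Uniqueness of unbounded occupied and vacant components in Boolean models. \emph{Ann. Appl. Probab.} 4 (1994).
\bibitem{ms} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965).
\bibitem{nagaev} A. V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I and II. \emph{Theory Probab. Appl.} 14 (1969).
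\bibitem{py} M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11 (2001).
\bibitem{st} Y. Sakihara and K. Tsunoda. Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime. arXiv:2609.14923.
\bibitem{sy} T. Schreiber and J. E. Yukich. Large deviations for functionals of spatial point processes with applications to random packing and spatial graphs. \emph{Stochastic Process. Appl.} 115 (2005).
\bibitem{sth} M. Schulte and C. Th\"ale. Moderate deviations on Poisson chaos. \emph{Electron. J. Probab.} 29 (2024).
\bibitem{sepy} T. Sepp\"al\"ainen and J. E. Yukich. Large deviation principles for Euclidean functionals and other nearly additive processes. \emph{Probab. Theory Related Fields} 120 (2001).
\bibitem{ysa} D. Yogeshwaran, E. Subag and R. J. Adler. Random geometric complexes in the thermodynamic regime. \emph{Probab. Theory Related Fields} 167 (2017).
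\end{thebibliography}

\end{document}
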